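# ON SELF-CONSISTENT EMERGENT TIME IN QUANTUM COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the semiclassical approach to the Problem of Time, the scale of the universe supplies a time for its shape. Anderson developed this for relational particle mechanics, with backreaction to first order, and asked for a self-consistent replacement of Hartree–Fock type. I give such a scheme and prove its validity for a universe of $N$ bosons with the unsoftened Newtonian potential, as $N\to\infty$ at fixed $\hbar$. The scheme couples a Friedmann equation built from expectation values to a Hartree equation in rectified time, and it follows from a Jacobi-type action. For each admissible history of non-negative energy, zero included, I construct exact solutions of all the quantum constraints. Conditioned on the scale, their reduced density matrices converge in trace norm to those of the history. No heavy degree of freedom, WKB approximation or small backreaction is assumed. The result holds through the turning point of the scale, and superposed branches do not interfere in the limit. A main tool is a resolvent bound whose constant is independent of particle number, coupling and energy.

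**PACS numbers 04.60.-m, 04.60.Ds, 98.80.Qc**

## 1 Introduction

### 1.1 The Problem of Time and the semiclassical approach

The wavefunction of a closed universe obeys a stationary equation, and yet the universe appears to evolve. Two of the strategies for reconciling these facts [3] matter here.

A) In the *semiclassical approach* [4], a heavy variable in a WKB state provides a time for the light variables.

B) In *timeless approaches* [5], one asks only for probabilities conditioned on the reading of some internal variable.

Anderson [1] worked out A) for scaled relational particle mechanics (RPM) [2], taking scale to be heavy and shape to be light. He obtained one perturbative scheme without backreaction and another with first-order backreaction, and applied both to three particles with oscillator potentials. Four difficulties remained.

1) The schemes are not shown to approximate solutions of the timeless equation.

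2) The expectation terms need not be small. His Open questions 1 and 2 ask for a variational self-consistent treatment of them, and for its extension to non-negligible backreaction.

3) For Newtonian potentials, the assumption that scale dominates shape fails near collisions.

4) The WKB form is assumed, and the derivation does not apply to superpositions such as real wavefunctions [6].

### 1.2 Earlier work on backreaction

Anderson's sequels [7] refine the perturbation theory and return to the need for a variational principle. Backreaction has also been studied by formal expansions around a heavy clock [8, 9], and by taking mean-field equations as the starting point [10]. Rosati and Cacciatori [11] give validity criteria for WKB time. They note that a collective many-body clock could suppress fluctuations and interference, but do not treat one. Large numbers of fields, and condensates, have been used for related purposes in [12].

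On the rigorous side, there are Born–Oppenheimer theorems [13] and derivations of the Hartree equation with Newtonian interaction [14, 15]. These begin from a Schrödinger equation that already contains an external time. I know of no earlier derivation of self-consistent time evolution from exact solutions of the RPM constraints.

### 1.3 This paper uses many-particle relational models

I take the number of particles as the large parameter, and use B) to prove a non-perturbative form of A). In this regime, difficulties 1) to 3) are resolved. For 4), WKB behaviour is derived for an explicit class of exact solutions, which includes real ones and superpositions.

Several ingredients have precedents. The solutions are group averages [16]. Integrating coherent states along an orbit is a known semiclassical construction [17]. Lemma 5 is a standard mean-field estimate, proved here by Pickl's counting method [15]. Lemma 1 belongs to the family of virial resolvent bounds [18]. What is needed from it is directional information that is uniform in $N$ and holds at zero energy.

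Sec 2 gives the model and the resolvent bound. Sec 3 gives the self-consistent scheme and states the Theorem. Secs 4 and 5 prove it.

## 2 Scaled RPM with the Newtonian potential

### 2.1 Coordinates and constraints

Take $N\ge5$ identical spinless bosons in $\mathbb R^3$, with $\hbar$ and the particle mass equal to 1. The pair potential is $w/N$, where $w(x)=-\kappa/|x|$ and $\kappa$ is any real number. The factor $1/N$ just fixes the unit of length.

Write $x_j=y_j+N^{-1/2}Y$ with $\sum_jy_j=0$. The $y$'s range over relative configuration space, which is Euclidean of dimension $n=3(N-1)$. The absolute Hamiltonian splits as

$$H^{\rm abs}=H+\tfrac12p_Y^2,\qquad H=T+V,\qquad T=\tfrac12|p|^2=-\tfrac12\Delta_y,\qquad V=\frac1N\sum_{i<j}w(y_i-y_j).$$

$H$ is self-adjoint on the Sobolev space $H^2$. With $\mathbf L$ the total angular momentum and $e$ the energy per particle, the Dirac-quantized constraints on $\Psi(y)$ are

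$$H\Psi=Ne\,\Psi,\qquad \mathbf L\Psi=0.\tag{1}$$

Let $\rho=|y|$ be the hyperradius and $A=\frac12(y\cdot p+p\cdot y)$ the dilational momentum. Their per-particle versions are

$$\hat r=\rho/\sqrt N,\qquad \hat d=A/N .$$

To speak of individual particles, I identify a relational wavefunction $\psi(y)$ with $\psi(y)\gamma(Y)\in L^2(\mathbb R^{3N})$, where $\gamma=\pi^{-3/4}e^{-Y^2/2}$. Observables built from relative positions and momenta do not depend on this choice. Inner products are antilinear in the first slot.

### 2.2 A bound for the timeless Schrödinger equation

Below, arccot takes values in $(0,\pi)$.

**Lemma 1.** For all $E\ge0$, $\epsilon>0$ and $F$ in the domain of $\hat r$,

$$\|\hat r^{-1}(H-E\mp i\epsilon)^{-1}F\|\le6\,\|\operatorname{arccot}(\pm\hat d)\,\hat rF\|.\tag{2}$$

*Proof.* Complex conjugation exchanges the signs, so take the upper one. Put

$$\mu(z)=-\operatorname{arccot}(z/N)=-\frac\pi2+\frac12\int_N^\infty\Big\{\frac1{z+ic}+\frac1{z-ic}\Big\}\,\mathrm dc,\qquad\mu'(z)=\frac N{N^2+z^2}.$$

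For real $a$ and $|b|\le\frac12$, the ratio $\mu'(a+ib)/\mu'(a)$ lies within $\frac18$ of 1. Integrating vertically from $a$, and horizontally from $+\infty$, gives

$$\operatorname{Im}\mu(a+\tfrac i2)\ge\tfrac7{16}\mu'(a),\qquad\operatorname{Re}\mu(a+\tfrac i2)<0,\qquad|\mu(a+\tfrac i2)|\le\tfrac98|\mu(a)|.\tag{3}$$

Suppose $B$ is self-adjoint and $e^{isA}Be^{-isA}=e^{\lambda s}B$ with $|\lambda|\le1$. Then, on the domain of $B$,

$$B\,\mu(A+ib)=\mu(A+ib+i\lambda)\,B.\tag{4}$$

Indeed, the same identity holds for each resolvent in the integral defining $\mu$, by writing it as a Laplace transform of $e^{isA}$. It passes to $\mu$ because $B$ is closed. The operators $|p|$, $|V|^{1/2}$ and $\hat r$ have $\lambda=-1$, $-\frac12$ and $1$.

Let $\psi=(H-E-i\epsilon)^{-1}F$. By (4),

$$\begin{aligned}\langle F,\mu(A+\tfrac i2)\psi\rangle={}&\tfrac12\big\langle|p|\psi,\mu(A-\tfrac i2)|p|\psi\big\rangle-\operatorname{sgn}\kappa\,\big\langle|V|^{1/2}\psi,\mu(A)|V|^{1/2}\psi\big\rangle\\&-(E-i\epsilon)\langle\psi,\mu(A+\tfrac i2)\psi\rangle .\end{aligned}$$

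The potential term is real. By (3), the other two terms have non-positive imaginary parts. Keeping just the kinetic one,

$$\tfrac7{32}N\,\big\|(A^2+N^2)^{-1/2}|p|\psi\big\|^2\le\big|\langle\mu(A-\tfrac i2)F,\psi\rangle\big|.\tag{5}$$

In momentum variables, with $\sigma=|p|$, one has $A=i(\sigma\partial_\sigma+n/2)$. For a Schwartz function $G$, integration by parts gives

$$\|A\sigma^{-1}G\|^2+\tfrac14(n-2)^2\|\sigma^{-1}G\|^2=\|\partial_\sigma G\|^2\le\|\rho G\|^2 .$$

Since $\frac12(n-2)\ge N$, duality yields $\|\rho^{-1}\psi\|\le\|(A^2+N^2)^{-1/2}|p|\psi\|$. The left side of (5) is therefore at least $\frac7{32}\|\hat r^{-1}\psi\|^2$. By (4), the right side is at most $\|\mu(A+\frac i2)\hat rF\|\,\|\hat r^{-1}\psi\|$. Now use (3) and $\frac{32}7\cdot\frac98<6$. $\Box$

## 3 Self-consistent approach to the scale–shape split

### 3.1 Histories

For a normalized one-particle function $u$, let

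$$\mathsf T[u]=\tfrac12\|\nabla u\|^2,\qquad\mathsf V[u]=\tfrac12\langle u,(w*|u|^2)u\rangle .$$

Call a normalized Schwartz function $u_0$ *admissible* if

i) the expectations of $x$, $p$ and $\ell=x\times p$ vanish;

ii) $e:=\mathsf T[u_0]+\mathsf V[u_0]\ge0$;

iii) every rotation that preserves $u_0$ up to a phase fixes it.

For example, any centred non-negative Schwartz function of norm 1 satisfies i) and iii). When $\kappa>0$, a suitable dilation gives it any prescribed $e\ge0$.

The *history* of $u_0$ is the solution of

$$i\partial_tu_t=h_tu_t,\qquad h_t=-\tfrac12\Delta+U_t,\qquad U_t=w*|u_t|^2 .\tag{6}$$

I use the standard theory of (6) [19]. The solution is unique and global. It is $C^1$ in $L^2$, and continuous in the norm $\|u\|_{H^2}+\|x^2u\|$. It preserves the norm, $e$ and i). With $r(t)=\|xu_t\|$ and $d(t)=\operatorname{Re}\langle xu_t,pu_t\rangle$, the virial identities are

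$$r\dot r=d,\qquad\dot d=2\mathsf T+\mathsf V=\mathsf T+e>0.\tag{7}$$

**Lemma 2.** $d$ has exactly one zero. As $t\to\pm\infty$, $r\to\infty$ and $\int\dot r^2\,\mathrm dt$ diverges.

*Proof.* By time reversal it suffices to consider $t\to+\infty$. Cauchy–Schwarz gives $2\mathsf Tr^2\ge d^2+\frac94$. If $d$ never became positive, $r$ would stay bounded. Then $\dot d$ would be bounded below by a positive constant, which is contradictory. So $d$ eventually exceeds a positive constant, and $r\to\infty$.

Where $d>0$,

$$\frac{\mathrm d}{\mathrm dt}\log\big(d^2+\tfrac94\big)\ge\frac d{r^2}=\frac{\dot r}r .$$

Thus $\dot r=d/r\ge c\,r^{-1/2}$ at late times, and $\int\dot r\,\mathrm dr$ diverges. $\Box$

The zero of $d$ is the analogue of the Janus point of [20].

### 3.2 Rectified time and the variational principle

Split off the scale by the usual lens transformation,

$$u_t(x)=r^{-3/2}e^{i\dot rx^2/2r}\chi(s),\qquad s=x/r.$$

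The shape wavefunction then obeys

$$\|\chi\|=\|s\chi\|=1,\qquad\langle s\cdot p+p\cdot s\rangle_\chi=0.\tag{8}$$

Let $\mathcal T$ be the rectified time of [1], defined by $\mathrm d\mathcal T=\mathrm dt/r^2$.

**Lemma 3.** Each history satisfies

$$\frac12\Big\{\frac{\mathrm dr}{\mathrm dt}\Big\}^2=e-\frac{\mathsf T[\chi]}{r^2}-\frac{\mathsf V[\chi]}r=:\mathsf W,\tag{9}$$

$$i\frac{\partial\chi}{\partial\mathcal T}=\Big\{-\tfrac12\Delta_s+r\,w*|\chi|^2+\big(\mathsf T[\chi]+\tfrac r2\mathsf V[\chi]\big)s^2\Big\}\chi.\tag{10}$$

Away from the turning point, and up to the phase of $\chi$, these are the Euler–Lagrange equations under the constraints (8) of the parametrization-free action

$$\mathsf S=\int\Big\{\sqrt{2\mathsf W}\,|\mathrm dr|+\operatorname{Re}\langle\chi,i\,\mathrm d\chi\rangle\Big\},\qquad\text{with }\ \mathrm dt:=\frac{|\mathrm dr|}{\sqrt{2\mathsf W}}.$$

*Proof.* We have $\mathsf T[u]=\frac12\dot r^2+\mathsf T[\chi]/r^2$ and $\mathsf V[u]=\mathsf V[\chi]/r$, which gives (9). Substitution in (6) gives (10) with $\frac12r^3\ddot r$ as the coefficient of $s^2$. By (7), $r^3\ddot r=2\mathsf T[\chi]+r\mathsf V[\chi]$.

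For the action, (9) is the definition of $t$. Varying $\chi$, with multipliers for (8), gives

$$i\partial_t\chi=\Big\{-\frac{\Delta_s}{2r^2}+\frac{w*|\chi|^2}r+\lambda_0+\lambda_1s^2+\lambda_2(s\cdot p+p\cdot s)\Big\}\chi .$$

Preserving $\|s\chi\|=1$ forces $\lambda_2=0$. Preserving the last constraint forces $2\lambda_1=2\mathsf T[\chi]/r^2+\mathsf V[\chi]/r$. The multiplier $\lambda_0$ affects only the phase. The $r$-equation follows from the $\chi$-equation by reparametrization invariance. $\Box$

N.B. this backreaction is not small. At $e=0$, the right side of (9) consists entirely of expectation terms. Also $\mathsf T[\chi]\ge9/8$, so the shape's kinetic term is always present.

### 3.3 Exact solutions and the main result

Fix an admissible $u_0$, and define the relational wavefunction

$$\phi(y)=\int\gamma(Y)\,u_0^{\otimes N}\,\mathrm dY .$$

Let $K\subset SO(3)$ be the stabilizer of $u_0$. Put $\mathcal M=\mathbb R\times SO(3)/K$ and $\nu=\dim\mathcal M\le4$. The measure on $\mathcal M$ is $\mathrm dg=\mathrm dt\,\mathrm dR$, with $\mathrm dR$ invariant and normalized. For $g=(t,RK)$, write

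$$u_g=Ru_t,\qquad\phi_g=e^{-it(H-Ne)}R\phi,\qquad\Psi[\theta]=\int_{\mathcal M}\theta(g)\,\phi_g\,\mathrm dg .$$

Let $\bar\phi$ be the rotational average of $\phi$, and $G_\pm=(H-Ne\mp i\epsilon)^{-1}$. Then

$$\Psi^\epsilon:=\Psi[e^{-\epsilon|t|}]=-i(G_+-G_-)\bar\phi,\qquad(H-Ne)\Psi^\epsilon=\epsilon(G_++G_-)\bar\phi .$$

By Lemma 1, $\hat r^{-1}\Psi^\epsilon$ is bounded in $L^2$, and $\hat r^{-1}(H-Ne)\Psi^\epsilon\to0$ as $\epsilon\downarrow0$. Let $\hat r^{-1}\Psi_N$ be any weak limit point of $\hat r^{-1}\Psi^\epsilon$. Then **$\Psi_N$ solves (1) exactly**, as a distribution. It realizes $2\pi\delta(H-Ne)\bar\phi$, so no time parameter is needed to specify it.

**Theorem.** There is a constant $z>0$, depending only on $u_0$ and $\kappa$, with the following property. Let $f$ be continuous with compact support in $[0,\infty)$, and let $b$ be bounded and continuous on $\mathbb R$. Put

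$$Z_N=zN^{-\nu/2},\qquad\Omega=b(\hat d)f(\hat r),\qquad a(t)=b(d(t))\,f(r(t)).$$

Then, as $N\to\infty$,

$$Z_N^{-1/2}\,\|\Omega\Psi_N-\Psi[a]\|\longrightarrow0.\tag{11}$$

Moreover, for each fixed $k$, in trace norm,

$$\frac1{Z_N}\operatorname{Tr}_{k+1,\dots,N}|\Omega\Psi_N\rangle\langle\Omega\Psi_N|\longrightarrow\int|a(t)|^2\,\Gamma_t\,\mathrm dt,\qquad\Gamma_t=\int|Ru_t\rangle\langle Ru_t|^{\otimes k}\,\mathrm dR.\tag{12}$$

In the following notes, windows are narrowed after the limit in $N$ has been taken.

Note 1) Since $d$ is strictly increasing, a narrow window $b$ selects one instant. The conditional state is then $\Gamma_t$, which evolves by (9) and (10). This includes the turning point.

Note 2) Take $b=1$ and the trace of (12). The timeless weight $|\Psi_N|^2$ of a range of scales becomes the emergent time spent in that range. This derives the WKB weight $\mathrm dr/|\dot r|$.

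Note 3) A scale above the minimum is attained at two times $t_\pm$. Conditioning on it gives a mixture of $\Gamma_{t_+}$ and $\Gamma_{t_-}$, with weights proportional to $1/|\dot r(t_\pm)|$ and no cross terms. If $u_0$ is real, so is $\Psi_N$, and this is an equal mixture of two mutually time-reversed states.

Note 4) Take finitely many histories with the same $e$, no two of which share a state up to rotation and phase. For the exact solution $\sum_jc_jZ_{N,j}^{-1/2}\Psi_{N,j}$, the conditioned reduced density matrices converge to the sum of the limits (12), with weights $|c_j|^2$.

## 4 Condensed states

From now on, constants are independent of $N$ and uniform for $g$ in compact sets. All $N$-particle vectors are symmetric.

### 4.1 Counting excitations

For a unit vector $v\in L^2(\mathbb R^3)$, put $P=|v\rangle\langle v|$, $Q=1-P$ and

$$\mathcal N_v=\sum_jQ_j,\qquad|\Xi|_{v,m}=\|(1+\mathcal N_v)^m\Xi\|,\qquad\delta(v,v')^2=1-|\langle v,v'\rangle|^2 .$$

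**Lemma 4.** Write $\delta=\delta(v,v')$, and let $\beta$ be a self-adjoint one-particle operator. For each integer $m\ge0$,

$$|\Xi|_{v',m}\le C_m(1+N\delta^2)^m|\Xi|_{v,m},\tag{13}$$

$$|(e^{i\beta})^{\otimes N}\Xi|_{v,m}\le C_m(1+N\|\beta v\|^2)^m|\Xi|_{v,m},\tag{14}$$

$$|\langle\Xi,\Xi'\rangle|\le C_m(1+\sqrt N\delta)^{-m}\,|\Xi|_{v,m}\,|\Xi'|_{v',m}.\tag{15}$$

*Proof.* Write $S=\mathcal N_{v'}-N\delta^2=\sum_jB_j$, with $B=1-|v'\rangle\langle v'|-\delta^2$. Then $PBP=0$, $\|Bv\|\le\delta$ and $\|B\|\le1$.

So $S$ changes $\mathcal N_v$ by at most 1. Each block of $S$ starting from $\mathcal N_v=l$ has norm at most $l+\delta\sqrt{N(l+1)}$. Iterating,

$$\|S^m\Xi\|\le C_m(1+\sqrt N\delta)^m|\Xi|_{v,m}.$$

This gives (13). Taking $v'=e^{-i\beta}v$, for which $\delta\le\|\beta v\|$, gives (14).

Inequality (15) is trivial if $N\delta^2\le1$. Otherwise insert the spectral projections of $\mathcal N_{v'}$ below and above $N\delta^2/2$. On the first, $|S|\ge N\delta^2/2$, and the bound just obtained applies to $\Xi$. On the second, use $|\Xi'|_{v',m}$. $\Box$

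### 4.2 Propagation along a history

Let $\tilde u_t$ be $u_t$ multiplied by the phase for which $i\partial_t\tilde u_t=(h_t-\langle h_t\rangle)\tilde u_t$ and $\tilde u_0=u_0$.

**Lemma 5.** For $t$ in a bounded interval,

$$|e^{-itH^{\rm abs}}\Xi|_{u_t,m}\le C_m|\Xi|_{u_0,m},\qquad\big\|e^{-it(H^{\rm abs}-Ne)}u_0^{\otimes N}-\tilde u_t^{\otimes N}\big\|\le C|t|.\tag{16}$$

*Proof.* Take $v=u_t$, and put

$$W_{ij}=w(x_i-x_j)-U_t(x_i)-U_t(x_j)+2\mathsf V[u_t].$$

Then $P_iW_{ij}P_i=0$. By Hardy's inequality, $\|U_t\|_\infty\le C$ and $\|W_{ij}P_i\|\le C$. Since $\langle h_t\rangle=e+\mathsf V$,

$$H^{\rm abs}-Ne=\sum_j(h_t-\langle h_t\rangle)_j+\mathcal W,\qquad\mathcal W=\frac1N\sum_{i<j}W_{ij}-\frac1N\sum_jU_t(x_j)+\mathsf V.\tag{17}$$

Any nonzero part of $W_{12}$ that raises $\mathcal N_v$ has $Q_1Q_2$ on its left, and $P_1$ or $P_2$ on its right. On the eigenspace $\mathcal N_v=l'$ we have $\|Q_1Q_2\Xi'\|\le(l'/N)\|\Xi'\|$. Hence the blocks of $\mathcal W$ from $l$ to $l'>l$ have norm at most $Cl'$. They vanish for $l'>l+2$.

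For $H^2$ data, it follows that

$$\Big|\frac{\mathrm d}{\mathrm dt}\big\langle(1+\mathcal N_{u_t})^{2m}\big\rangle\Big|=\big|\big\langle[\mathcal W,(1+\mathcal N_{u_t})^{2m}]\big\rangle\big|\le C_m\big\langle(1+\mathcal N_{u_t})^{2m}\big\rangle .$$

Gronwall's inequality and density give the first bound.

The pair term of $\mathcal W$ maps $u_t^{\otimes N}$ into the eigenspace $l'=2$, so $\|\mathcal Wu_t^{\otimes N}\|\le C$. Duhamel's formula gives the second bound. $\Box$

Call a family $\Xi_g$, depending on $N$ and continuously on $g$, *condensed* if $|\Xi_g|_{u_g,m}\le C_m$ for every $m$.

**Lemma 6.** The family $\phi_g$ is condensed. For $B=\hat r^2$ or $B=\hat d$,

$$|e^{isB}\phi_g|_{u_g,m}\le C_m(1+s^2)^m.\tag{18}$$

*Proof.* For $\xi\in\mathbb R^6$, let $\beta_\xi=\xi_1\cdot x+\xi_2\cdot p$. The Weyl operators of the centre of mass are $(e^{i\beta_\xi/\sqrt N})^{\otimes N}$. For Schwartz $\gamma'$, the Weyl expansion is therefore

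$$|\gamma'\rangle\langle\gamma|=\int c(\xi)\,\big(e^{i\beta_\xi/\sqrt N}\big)^{\otimes N}\mathrm d\xi.\tag{19}$$

Here $c$ is a Schwartz function that depends continuously on $\gamma'$ and not on $N$. For $\gamma'=\gamma$ it is $(2\pi)^{-3}e^{-|\xi|^2/4}$.

By (14), the operator (19) is bounded in each norm $|\cdot|_{u_g,m}$, uniformly for $\gamma'$ in a bounded set of Schwartz functions. Now

$$\phi_g\gamma=e^{-it(H^{\rm abs}-Ne)}R^{\otimes N}\,|e^{itp_Y^2/2}\gamma\rangle\langle\gamma|\,u_0^{\otimes N},\tag{20}$$

so (16) shows that $\phi_g$ is condensed.

Next, $B=N^{-1}\{\sum_j\beta_j-\beta_Y\}$, where $\beta=x^2$ or $\beta=\frac12(x\cdot p+p\cdot x)$, and $\beta_Y$ is the same expression in $Y$. Thus

$$(e^{isB}\phi_g)\gamma=(e^{is\beta/N})^{\otimes N}\,|e^{-is\beta_Y/N}\gamma\rangle\langle\gamma|\,\phi_g\gamma .$$

For $|s|\le\sqrt N$, apply (14) and the bound on (19). For $|s|>\sqrt N$, use $\mathcal N_{u_g}\le N<s^2$. $\Box$

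### 4.3 Fluctuations of collective variables

For a self-adjoint $k$-particle operator $O$, let $\hat O$ be its average over ordered $k$-tuples of distinct particles. Put $o(g)=\langle u_g^{\otimes k},Ou_g^{\otimes k}\rangle$.

**Lemma 7.** If $O$ is bounded, then $\hat O\phi_g$ is condensed. Moreover, the norms of

$$(\hat O-o(g))\phi_g,\qquad(\hat d-d(t))\phi_g,\qquad(\hat r^2-r(t)^2)\phi_g$$

tend to zero as $N\to\infty$, and are bounded locally uniformly in $g$.

*Proof.* $\hat O$ is bounded and changes $\mathcal N_{u_g}$ by at most $k$. This proves the first statement.

Put $B=O-o$, $B'=B_{1\dots k}B_{k+1\dots2k}$ and $\mathsf P=P_1\cdots P_{2k}$, with $v=u_g$. Then $\mathsf PB'\mathsf P=0$. Also $\|(1-\mathsf P)\phi_g\|\le CN^{-1/2}$, by Lemma 6. Only a fraction $O(1/N)$ of pairs of $k$-tuples overlap, so

$$\|(\hat O-o)\phi_g\|^2\le\frac CN\|B_{1\dots k}\phi_g\|^2+\frac C{\sqrt N}\big\{\|B'\phi_g\|+\|B'\mathsf P\phi_g\|\big\}.\tag{21}$$

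This settles the case of bounded $O$.

I next apply (21) to $O=w(x_1-x_2)$. Hardy's inequality and symmetry give

$$\|V\psi\|\le C\sqrt N\,\|T^{1/2}\psi\|\le\tfrac12\|T\psi\|+CN\|\psi\| .$$

As $\|H\phi_g\|=\|H\phi\|\le CN$, we get $\|\sum_jp_j^2\,\phi_g\|\le CN$. By symmetry, the expectation of $(1+p_1^2)(1+p_3^2)$ is then bounded. Hardy's inequality in $x_1$ and in $x_3$ now bounds each norm on the right of (21). Hence

$$\|(V/N-\mathsf V[u_t])\phi_g\|\to0.\tag{22}$$

At $t=0$, each of $H/N-e$, $\hat d-d(0)$ and $\hat r^2-r(0)^2$ tends to zero on $\phi$. It suffices to see this on $u_0^{\otimes N}$, since these operators commute with $|\gamma\rangle\langle\gamma|$. Their absolute versions tend to zero on $u_0^{\otimes N}$ by the ordinary law of large numbers, together with (17). The centre-of-mass corrections are $O(1/N)$. This is because $Y$ and $p_Y$ are normalized sums of centred independent variables, and so have bounded fourth moments.

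The domain $D(H)\cap D(\rho^2)$ is invariant under $e^{-itH}$ [21]. On it the Heisenberg equations hold, with

$$i[H,\hat d]=(2H-V)/N,\qquad i[H,\hat r^2]=2\hat d .$$

Write $\phi_t$ for $\phi_g$ with $R=1$. Since $\dot d=2e-\mathsf V$,

$$\|(\hat d-d(t))\phi_t\|\le\|(\hat d-d(0))\phi\|+\Big|\int_0^t\big\|\{2(H/N-e)-(V/N-\mathsf V[u_s])\}\phi_s\big\|\,\mathrm ds\Big| .$$

This tends to zero by (22). In the same way, the second Heisenberg equation bounds $\|(\hat r^2-r^2)\phi_t\|$ by its initial value plus twice the integral of $\|(\hat d-d)\phi_s\|$. Rotation invariance gives the result for general $g$. $\Box$

## 5 Non-perturbative backreaction: proof of the Theorem

Write $X\approx X'$ to mean $\|X-X'\|=o(N^{-\nu/4})$.

### 5.1 Bounded stretches of a history

**Lemma 8.** Let $\theta,\eta\in C_c(\mathcal M)$.

a) There is $z>0$, independent of $\theta$ and $\eta$, such that

$$N^{\nu/2}\langle\Psi[\eta],\Psi[\theta]\rangle\to z\int\bar\eta\,\theta\,\mathrm dg.\tag{23}$$

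b) Suppose $\Xi_g$ is condensed, $\sigma$ is continuous, and $\|\Xi_g-\sigma(g)\phi_g\|\to0$ for each $g$. Then $\int\theta\,\Xi_g\,\mathrm dg\approx\Psi[\sigma\theta]$.

*Proof.* The map $g\mapsto|u_g\rangle\langle u_g|$ is $C^1$. It is injective: $d(t)$ is rotation-invariant and determines $t$, and uniqueness for (6) together with iii) then determines $RK$. Its differential is injective for the same reasons, as $\dot d>0$.

Hence $\delta(u_g,u_{g'})\ge c\operatorname{dist}(g,g')$ on compact sets. By (15), any condensed family satisfies

$$|\langle\Xi_{g'},\Xi_g\rangle|\le C_m\big(1+\sqrt N\operatorname{dist}(g,g')\big)^{-m}.\tag{24}$$

For b), apply (24) with $m=10$ to $\mathcal E_g=\Xi_g-\sigma(g)\phi_g$. Taking the geometric mean with the Cauchy–Schwarz bound,

$$|\langle\mathcal E_{g'},\mathcal E_g\rangle|\le C\|\mathcal E_g\|^{1/2}\big(1+\sqrt N\operatorname{dist}(g,g')\big)^{-5}.$$

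Integrating over $g'$ gives at most $CN^{-\nu/2}\|\mathcal E_g\|^{1/2}$. Dominated convergence in $g$ proves b).

For a), note that $\langle\phi_{g'},\phi_g\rangle$ is invariant under the action of $\mathbb R\times SO(3)$. By (24) and dominated convergence, it is enough to show that $\langle\phi,\phi_g\rangle$ has a strictly positive limit when

$$t=\sigma/\sqrt N,\qquad R=e^{-i\omega\cdot\ell/\sqrt N},$$

with $\sigma$ and $\omega$ fixed. Then $z$ is a positive multiple of the integral of this limit, with $\omega$ ranging over a complement of the Lie algebra of $K$.

Consider the two curves

$$v_1(s)=e^{is\beta_\xi}u_0,\qquad v_2(s)=e^{-is\omega\cdot\ell}\,\tilde u_{s\sigma}.$$

The projector $|\gamma\rangle\langle\gamma|$ commutes with rotations, and commutes with the evolution up to $O(|t|)$ in norm. So (20), (19) and (16) give

$$\langle\phi,\phi_g\rangle=\int\frac{e^{-|\xi|^2/4}}{(2\pi)^3}\,\big\langle v_1(N^{-1/2}),v_2(N^{-1/2})\big\rangle^N\,\mathrm d\xi+O(N^{-1/2}).$$

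By i) and the choice of phase of $\tilde u$, both curves satisfy $\langle v_j,\dot v_j\rangle=0$. Therefore

$$\frac{\mathrm d}{\mathrm ds}\langle u_0,v_j\rangle=\langle u_0-v_j,\dot v_j\rangle=-s\|\dot v_j(0)\|^2+o(s).$$

The component of $v_j$ orthogonal to $u_0$ is $s\dot v_j(0)+o(s)$. Also, $\operatorname{Im}\langle\dot v_1(0),\dot v_2(0)\rangle$ is proportional to the derivative of $\langle v_2,\beta_\xi v_2\rangle$, and this expectation vanishes identically by i). It follows that

$$\langle v_1(s),v_2(s)\rangle=1-\tfrac12s^2\|\dot v_1(0)-\dot v_2(0)\|^2+o(s^2).$$

The $N$th power tends to $\exp\{-\frac12\|\dot v_1(0)-\dot v_2(0)\|^2\}$. The $\xi$-integral thus has a strictly positive limit. $\Box$

**Lemma 9.** Let $\theta\in C_c(\mathcal M)$, let $b$ be bounded and continuous, and let $O$ be bounded and self-adjoint. Then

$$\begin{aligned}\hat O\,\Psi[\theta]&\approx\Psi[o\,\theta],&b(\hat d)\Psi[\theta]&\approx\Psi[b(d)\theta],\\ b(\hat r)\Psi[\theta]&\approx\Psi[b(r)\theta],&\hat r\,\Psi[\theta]&\approx\Psi[r\theta].\end{aligned}$$

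*Proof.* The first relation follows from Lemmas 7 and 8b).

Let $B=\hat d$ or $\hat r^2$. If $F\in C_c^\infty$, then $F(B)\phi_g$ is condensed, by (18) and Fourier inversion. So Lemmas 7 and 8b) prove the claim for $F(B)$.

In particular $\Psi[\theta]\approx\zeta(B)\Psi[\theta]$, if $\zeta\in C_c^\infty$ equals 1 on the values that $d$, respectively $r^2$, takes on the support of $\theta$. For bounded continuous $F$, we may therefore replace $F$ by $F\zeta$. We then approximate $F\zeta$ uniformly by $C_c^\infty$ functions, using $\|\Psi[\theta]\|=O(N^{-\nu/4})$. This proves the second and third relations.

For the fourth, use a dyadic partition of unity to write

$$\sqrt x=F_0(x)+\sum_{j\ge1}2^{j/2}F(2^{-j}x),$$

with $F_0$ continuous of compact support and $F\in C_c^\infty(0,\infty)$. The term $F_0$ has been dealt with.

Put $\Xi_j=2^{j/2}F(2^{-j}\hat r^2)\phi_g$. By (18), $|\Xi_j|_{u_g,3m}\le C_m2^{j/2}$. Also $\|\Xi_j\|\le C2^{-j/2}\|\hat r^2\phi_g\|\le C2^{-j/2}$. Hölder's inequality gives $|\Xi_j|_{u_g,m}\le C_m2^{-j/6}$, so $\sum_j\Xi_j$ is condensed. Since $\sqrt x-F_0(x)$ is Lipschitz, Lemmas 7 and 8b) apply again. $\Box$

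### 5.2 Consideration of the omitted times

The estimates of Sec 4 hold only for bounded $t$, whereas $\Psi_N$ involves all $t$. Lemma 1 controls the remainder.

By Lemma 2, we can choose $\tau$ so that $(-\tau,\tau)$ contains the zero of $d$ and the support of $f\circ r$. Let $\theta(t)$ be real, $C^1$, compactly supported, and equal to 1 on $[-\tau,\tau]$. Let $\dot\theta_\pm$ be the restriction of $\dot\theta$ to $\pm t>0$. Integration by parts gives

$$\Psi^\epsilon-\Psi[\theta e^{-\epsilon|t|}]=i\sum_\pm G_\pm\Psi[\dot\theta_\pm e^{-\epsilon|t|}].$$

Apply (2), and let $\epsilon\downarrow0$ using weak lower semicontinuity of the norm:

$$\|\hat r^{-1}(\Psi_N-\Psi[\theta])\|\le6\sum_\pm\big\|\operatorname{arccot}(\pm\hat d)\,\hat r\,\Psi[\dot\theta_\pm]\big\| .$$

Lemmas 9 and 8a) give the limit of the right side. On the support of $\dot\theta_\pm$ we have $r\operatorname{arccot}(\pm d)\le r/|d|=1/|\dot r|$. Hence

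$$\limsup_{N\to\infty}Z_N^{-1/2}\,\|\hat r^{-1}(\Psi_N-\Psi[\theta])\|\le6\sum_\pm\Big\{\int\frac{\dot\theta_\pm^2}{\dot r^2}\,\mathrm dt\Big\}^{1/2}.\tag{25}$$

Now choose

$$\dot\theta_\pm=\mp\frac{\eta_\pm\dot r^2}{\int\eta_\pm\dot r^2\,\mathrm dt},$$

where $0\le\eta_\pm\le1$ is continuous with compact support in $\pm t>\tau$. Each integral in (25) is then at most $1/\int\eta_\pm\dot r^2\,\mathrm dt$. By Lemma 2, this can be made as small as we please.

### 5.3 Completion of the proof

The operator $\Omega\hat r$ is bounded uniformly in $N$. By Lemma 9, $\Omega\Psi[\theta]\approx\Psi[a\theta]=\Psi[a]$. So (25), whose right side is arbitrarily small, proves (11).

By (11) and Lemmas 9 and 8a), for each bounded self-adjoint $O$,

$$Z_N^{-1}\langle\Omega\Psi_N,\hat O\,\Omega\Psi_N\rangle\to\int|a|^2\,o\,\mathrm dg=\int|a(t)|^2\operatorname{Tr}(O\,\Gamma_t)\,\mathrm dt .$$

The case $O=1$ shows that the traces converge. Positive trace-class operators that converge weakly, with traces converging to the trace of the limit, converge in trace norm [22]. This proves (12). $\Box$

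Note 4) follows as well. By (11), each summand can be replaced by an integral over a compact stretch of its history. Between stretches of different histories, $\delta$ is bounded below. So (15) makes the cross terms smaller than every power of $1/N$.

## 6 Conclusion

For the Newtonian RPM with many bosons, equations (9) and (10) are the self-consistent scheme asked for in Open questions 1 and 2 of [1]. They follow from a Jacobi-type action, keep the expectation terms at full strength, and are the limit of exact solutions of the constraints.

Collisions do not obstruct the scheme, because the scale responds only to the average of the potential over all pairs, and that average has vanishing fluctuations. Nor does the turning point, because the dilational momentum increases through it.

The result has the following limitations.

I) It is a limit theorem in $N$, with no rate of convergence. It says nothing about the accuracy of the three-particle schemes of [1].

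II) It provides exact solutions for each admissible history, and for finite superpositions of these. It does not show that every solution of (1) behaves in this way.

III) The condition $e\ge0$ is used in Lemmas 1 and 2, so recollapsing models are not covered.

### 6.1 Extensions of this paper to other models

Lemma 1 makes no use of particle statistics. It is thus available for fermions, where the limiting scheme would have exchange terms and Sec 4 would need replacing. An upside-down oscillator term, modelling a positive cosmological constant, has the favourable sign in the virial identity. Its domain questions are not treated here.

**Open question.** Does every suitably normalized sequence of solutions of (1) have a subsequence whose conditional states converge to a mixture of self-consistent histories?

### 6.2 Other Problem of Time applications

For the solutions constructed here, several strategies agree in the limit. The conditional probabilities given the scale are those of the semiclassical scheme (Notes 1 and 3). The naïve Schrödinger weight of a range of scales is the emergent time spent in it (Note 2). The dilational momentum serves as a global internal time. Distinct histories cease to interfere for observables of finitely many particles (Note 4). The model is therefore a controlled setting for the combination of semiclassical, timeless and histories approaches proposed in [1].
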